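\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[An elementary proof of sharp stability for anisotropic soap bubbles]
{An elementary proof of sharp stability for the anisotropic soap bubble theorem and Heintze--Karcher inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves da Silva and Poggesi recently proved that the $L^2$ deviation of the anisotropic mean curvature of a $C^{1,1}$ domain controls linearly its distance from a Wulff shape, the distance between the Gauss maps, and the excess. We give a short proof that solves no boundary value problem and needs neither regularity theory nor approximation. It combines the area formula, the arithmetic--geometric mean inequality, Minkowski's identity and the Poincar\'e inequality on the boundary. The whole anisotropic shape operator is controlled at the same rate. We then deduce their sharp quantitative Heintze--Karcher inequality, with the same improvement.
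\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the optimal stability estimate for the anisotropic soap bubble theorem, due to Gon\c{c}alves da Silva and Poggesi \cite{GP}. Their second result, on the anisotropic Heintze--Karcher inequality, is then reduced to the first. Both are obtained in full generality and with the same dependence of the constants.

\subsection{The classical case}
By Alexandrov's theorem \cite{Al}, balls are the only smooth bounded domains\footnote{Domains are open and connected.} whose boundary has constant mean curvature. A domain with almost constant mean curvature may nevertheless resemble several balls; this \emph{bubbling} was quantified in \cite{CM,JN}. Closeness to a single ball therefore requires a further hypothesis. Sharp estimates are known for nearly spherical sets \cite{KM}, for sets of small excess \cite{FZ}, and for uniformly regular domains, which are our concern here.

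In the last class, uniform deviations were treated by moving planes in \cite{CV}. Magnanini and Poggesi \cite{MP1,MP2} treated integral deviations through identities for the torsion function. Their method led to linear $L^2$ estimates for the boundary \cite{Po} and for its Gauss map \cite{MP3}, to sharp stability for the Heintze--Karcher inequality \cite{Po}, and to optimal profiles for $L^r$ deviations \cite{GP0}.

\subsection{The anisotropic case}
Here rigidity is due to He, Li, Ma and Ge \cite{HLMG}. Bubbling was analysed in \cite{DMMN}, a quantitative estimate for $L^1$ deviations was given in \cite{SZ}, and the optimal rate was reached in \cite{GP}. The proof in \cite{GP}, the only one we know of, is built on the anisotropic torsion function. It uses global $C^{1,\beta}$ and second order estimates for a quasilinear equation, a Hopf lemma, the Reilly-type identity of \cite{DMMN}, and approximation by smoother domains. None of these is needed below.

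\subsubsection{Main results}
Let $N\ge2$ and let $H\in C^2(\RR^N\setminus\{0\})$ be a \emph{Finsler norm}: a convex, positively $1$-homogeneous function that is positive away from the origin, and need not be even. We assume that $V:=\frac12H^2$ satisfies
\begin{equation}\label{eq:ell}
\lambda|\eta|^2\le\langle\nabla^2V(\xi)\eta,\eta\rangle\le\Lambda|\eta|^2
\qquad\text{for all }\xi\in\Sph^{N-1},\ \eta\in\RR^N,
\end{equation}
with $0<\lambda\le\Lambda$. The dual norm is $H_0(x):=\max_{\xi\ne0}\langle x,\xi\rangle/H(\xi)$, and $W:=\{H_0<1\}$ is the unit Wulff ball. For a bounded domain $\Om$ with $C^{1,1}$ boundary $\Ga$ and outer unit normal $\nu$, set
\[
\nu_H:=\nabla H(\nu),\qquad S:=\nabla_\Ga\nu_H,\qquad \cM^H:=\frac{\tr S}{N-1}.
\]
These are the anisotropic normal, shape operator and mean curvature; the last two are defined almost everywhere. Finally, set
\[
P_H(\Om):=\int_\Ga H(\nu)\,d\cH^{N-1},\qquad
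\cM_0^H:=\frac{P_H(\Om)}{N|\Om|},\qquad R:=\frac1{\cM_0^H}.
\]

\begin{thm}[Stability for the anisotropic soap bubble theorem]\label{thm:SBT}
Let $H\in C^2(\RR^N\setminus\{0\})$ be a Finsler norm satisfying \eqref{eq:ell}, and let $\Om\subset\RR^N$ be a bounded domain with $C^{1,1}$ boundary $\Ga$. There is $z\in\RR^N$ such that
\begin{multline}\label{eq:main}
\|R-H_0(x-z)\|_{L^2(\Ga)}+\|R\nu_H-(x-z)\|_{L^2(\Ga)}
+\left\|\nu-\frac{\nabla H_0(x-z)}{|\nabla H_0(x-z)|}\right\|_{L^2(\Ga)}\\
+\|S-\cM_0^HI\|_{L^2(\Ga)}\le C\,\|\cM^H-\cM_0^H\|_{L^2(\Ga)}.
\end{multline}
The constant $C$ depends only on $N$, $\lambda$, $\Lambda$, $\diam\Om$ and the $C^{1,1}$ regularity of $\Ga$.
\end{thm}

\begin{thm}[Stability for the anisotropic Heintze--Karcher inequality]\label{thm:HK}
In the setting of Theorem~\ref{thm:SBT}, assume that $\cM^H>0$ almost everywhere. Then
\begin{equation}\label{eq:HK}
\|\cM^H-\cM_0^H\|_{L^2(\Ga)}^2\le C\delta,
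\qquad\text{where}\quad
\delta:=\int_\Ga\frac{H(\nu)}{\cM^H}\,d\cH^{N-1}-N|\Om|.
\end{equation}
Consequently, the square of the left-hand side of \eqref{eq:main} is at most $C\delta$. The constants have the same dependence as in Theorem~\ref{thm:SBT}.
\end{thm}

\begin{rem}
(i) Keeping only the first three summands in \eqref{eq:main} gives the two main theorems of \cite{GP}, which are stated there for $H\in C^{2,\alpha}(\RR^N\setminus\{0\})$. As noted in \cite{GP}, ellipsoids show that the exponents are optimal. The fourth summand and \eqref{eq:HK} are by-products of our proof.

(ii) Nothing is assumed to be small, and rigidity is not used. It follows from the theorems: if $\cM^H=\cM_0^H$ or $\delta=0$, then $\Om=z+RW$.
\end{rem}

\subsubsection{The method and its sources}
The field $\phi:=R\nu_H-(x-z)$ has tangential differential $R(S-\cM_0^HI)$. The trace of this differential is a multiple of $\cM^H-\cM_0^H$, whose $L^2$ norm we call $\ve$. So, by the Poincar\'e inequality on $\Ga$, only the traceless part of $S$ has to be estimated. Covering $\Om$ by segments in the directions $-\nu_H$ bounds its squared $L^2$ norm by $C\ve^2$ plus a term that is linear in $\cM^H-\cM_0^H$. Minkowski's identity shows that this term is at most $C\ve\|\phi\|_{L^2(\Ga)}$, and so it can be absorbed.

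The covering argument is the proof by Montiel and Ros \cite{MR} of the Heintze--Karcher inequality \cite{HK}, made anisotropic in \cite{HLMG}. The closest quantitative uses of it that we know of are isotropic. Ciraolo and Maggi \cite[Appendix A]{CM} derive from it a bound on the traceless second fundamental form. Julin and Niinikoski \cite{JN} keep its remainders, including the arithmetic--geometric one, and avoid mean convexity by cutting the segments at the diameter, as we do. The use of Minkowski's identity to make a linear term quadratic is borrowed from \cite{MP2,GP}, where it is combined with the torsion function. What we add is that these ideas give a closed estimate for $\phi$ on $\Ga$ itself, with the sharp exponent.

For $N\ge3$, Theorem~\ref{thm:HK} also needs an estimate for nearly umbilical hypersurfaces, in the spirit of \cite{DLM,DRG}. We prove it by a local form of the duality argument of \cite{DLT,Pe}. For $N=2$ we use instead the anisotropic Gauss--Bonnet formula; compare \cite[Lemma 3.1]{KK}.

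\subsection{Organisation of the paper}
Section~\ref{sec:setting} contains standard facts, with proofs included to make the dependence of the constants clear. Section~\ref{sec:fund} establishes the inequality on which both theorems rest. Theorems~\ref{thm:SBT} and~\ref{thm:HK} are proved in Sections~\ref{sec:SBT} and~\ref{sec:HK}.

\section{Setting and background results}\label{sec:setting}

From now on $H$ and $\Om$ are as in Theorem~\ref{thm:SBT}. We write $n:=N-1$, $\cM:=\cM^H$, $\cM_0:=\cM_0^H$ and $\|\cdot\|:=\|\cdot\|_{L^2(\Ga)}$. Integrals over subsets of $\Ga$ are taken with respect to $\cH^n$, and linear maps carry the Frobenius norm. The letters $c$ and $C$ denote positive constants that depend only on the data listed in Theorem~\ref{thm:SBT}.

\subsection{On Finsler norms}
Homogeneity and the definition of $V$ give
\[
\langle\nabla H(\xi),\xi\rangle=H(\xi),\qquad \nabla^2H(\xi)\xi=0,\qquad
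\nabla^2V=\nabla H\otimes\nabla H+H\nabla^2H.
\]
Taking $\eta=\xi$ in \eqref{eq:ell}, we find $\lambda\le H^2\le\Lambda$ on $\Sph^n$. Hence $H$ is $\sqrt\Lambda$-Lipschitz and $H_0(x)\le|x|/\sqrt\lambda$.

For $\omega\in\Sph^n$, let $A_\omega$ be the restriction of $\nabla^2H(\omega)$ to $\omega^\perp$. Then
\begin{equation}\label{eq:A}
\lambda I\le H(\omega)A_\omega\le\Lambda I.
\end{equation}
Indeed, given $e\perp\omega$, apply \eqref{eq:ell} at $\xi=\omega$. For the upper bound take $\eta=e$. For the lower bound take $\eta=e+s\omega$, with $s$ chosen so that $\eta\perp\nabla H(\omega)$.

Since $H$ is the support function of $W$ and $A_\omega>0$, the hypersurface $\partial W$ is of class $C^2$, and its Gauss map is a diffeomorphism with inverse $\nabla H|_{\Sph^n}$ \cite[Section 2.5]{Sch}. Thus
\begin{equation}\label{eq:W}
\begin{gathered}
\nabla H(\omega)\text{ is the only point of $\partial W$ with outer normal $\omega$,}\\
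\text{and the Euclidean shape operator of $\partial W$ at that point is }A_\omega^{-1}.
\end{gathered}
\end{equation}

The next lemma reduces the first and third summands in \eqref{eq:main} to the second.

\begin{lem}\label{lem:point}
For $r>0$, $\theta\in\Sph^n$ and $y\in\RR^N\setminus\{0\}$,
\[
|r-H_0(y)|+r\left|\theta-\frac{\nabla H_0(y)}{|\nabla H_0(y)|}\right|
\le\frac{3\sqrt\Lambda}{\lambda}\,|r\nabla H(\theta)-y|.
\]
\end{lem}

\begin{proof}
Let $s:=H_0(y)$. The vector $\omega:=\nabla H_0(y)/|\nabla H_0(y)|$ is the outer normal of $W$ at $y/s$, so $y=s\nabla H(\omega)$ by \eqref{eq:W}. Put $\xi:=r\theta/H(\theta)$ and $\eta:=s\omega/H(\omega)$. Then $\nabla V(\xi)=r\nabla H(\theta)$ and $\nabla V(\eta)=y$. By \eqref{eq:ell}, the function $V-\frac\lambda2|\cdot|^2$ is convex, whence $\lambda|\xi-\eta|\le|r\nabla H(\theta)-y|$. It remains to note that
\[
|r-s|=|H(\xi)-H(\eta)|\le\sqrt\Lambda\,|\xi-\eta|,\qquad
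r|\theta-\omega|=r\left|\frac\xi{|\xi|}-\frac\eta{|\eta|}\right|
\le\frac{2r}{|\xi|}|\xi-\eta|\le2\sqrt\Lambda\,|\xi-\eta|.\qedhere
\]
\end{proof}

\subsection{On $C^{1,1}$ boundaries and the anisotropic mean curvature}
The $C^{1,1}$ regularity of $\Ga$ is measured by two numbers $\rho,K>0$, as follows. Let $Q\subset\RR^n$ be the open ball of radius $\rho$ about $0$. For each $p\in\Ga$, in suitable orthonormal coordinates centred at $p$, the part of $\Om$ in $Q\times(-\rho,\rho)$ is the subgraph of a function $g:Q\to\RR$ with
\[
g(0)=0,\qquad|\nabla g|\le\tfrac12,\qquad\operatorname{Lip}(\nabla g)\le K.
\]
By the implicit function theorem, this is quantitatively equivalent to the definition by flattening maps used in \cite{GP}.

Fix a maximal set of points $p_1,\dots,p_J\in\Ga$ with mutual distances at least $\rho/2$. Then $J\le C$, and the sets $\Ga\cap B_{\rho/2}(p_j)$ cover $\Ga$. Let $U_j\supset\Ga\cap B_\rho(p_j)$ be the graph over $Q$ associated with $p_j$. This covering and the diameter bound show that $|\Om|$, $\cH^n(\Ga)$ and hence $R$ lie between $c$ and $C$.

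At almost every $x\in\Ga$ the Lipschitz map $\nu$ is differentiable. There $B:=\nabla_\Ga\nu$ is a symmetric endomorphism of $T_x\Ga$ with $|B|\le C$, and $S=A_\nu B$. So $S$ is conjugate, by $A_\nu^{1/2}$, to the symmetric map $A_\nu^{1/2}BA_\nu^{1/2}$. Its eigenvalues $\kappa_1,\dots,\kappa_n$ are therefore real, their mean is $\cM$, and \eqref{eq:A} gives
\begin{equation}\label{eq:S}
|\kappa_i|\le|S|\le C,\qquad |S-\cM I|^2\le C\sum_{i=1}^n(\kappa_i-\cM)^2.
\end{equation}

\begin{lem}[Minkowski's identity, cf.\ \cite{HL}]\label{lem:Mink}
For every $z\in\RR^N$,
\[
\int_\Ga(\cM-\cM_0)\langle x-z,\nu\rangle=0.
\]
\end{lem}

\begin{proof}
The Lipschitz field $Y:=H(\nu)(x-z)-\langle x-z,\nu\rangle\nu_H$ is tangent to $\Ga$, so $\int_\Ga\dv_\Ga Y=0$. With $\top$ denoting tangential parts,
\[
\dv_\Ga Y=nH(\nu)+\langle B\nu_H^\top,(x-z)^\top\rangle-\langle B(x-z)^\top,\nu_H^\top\rangle-n\cM\langle x-z,\nu\rangle.
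\]
The middle terms cancel. Hence $\int_\Ga\cM\langle x-z,\nu\rangle=P_H(\Om)=\cM_0N|\Om|=\cM_0\int_\Ga\langle x-z,\nu\rangle$.
\end{proof}

\begin{lem}[Poincar\'e inequality]\label{lem:Poinc}
Let $\Ga$ be connected. For $f\in L^2(\Ga)$ and $a_1,\dots,a_J\in\RR$,
\begin{equation}\label{eq:patch}
\|f-a_1\|\le C\sum_{j=1}^J\|f-a_j\|_{L^2(U_j)}.
\end{equation}
In particular, if $f$ is Lipschitz, then $\|f-a\|\le C\|\nabla_\Ga f\|$ for some $a\in\RR$.
\end{lem}

\begin{proof}
If $\Ga\cap B_{\rho/2}(p_j)$ and $\Ga\cap B_{\rho/2}(p_k)$ share a point $q$, then $U_j\cap U_k$ contains $\Ga\cap B_{\rho/2}(q)$, whose measure is at least $c$. Hence
\[
c|a_j-a_k|\le\|f-a_j\|_{L^2(U_j)}+\|f-a_k\|_{L^2(U_k)}.
\]
By connectedness, every index is reached from $1$ in at most $J$ such steps, and \eqref{eq:patch} follows. For the last claim, choose each $a_j$ by the Poincar\'e inequality in the ball $Q$.
\end{proof}

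The boundary of a domain may be disconnected, but only if $\cM$ is far from $\cM_0$.

\begin{lem}\label{lem:conn}
If $\Ga$ is not connected, then $\cH^n(\{\cM\le0\})\ge c$.
\end{lem}

\begin{proof}
Let $q$ maximise $|x|$ on $\Ga$, and let $\Sigma$ be a component of $\Ga$ that does not contain $q$. By the Jordan--Brouwer theorem, $\Sigma$ is the boundary of a bounded domain $G$, and $q\notin\overline G$ by maximality. Since $\Om$ is connected, it lies outside $G$, so $\nu$ points into $G$ along $\Sigma$.

Let $\omega\in\Sph^n$. At a minimum point of $\langle\cdot,\omega\rangle$ on $\overline G$ we have $\nu=\omega$. If $\nu$ is differentiable there, then $B\le0$, and so $\cM\le0$. As Lipschitz maps preserve null sets, $\nu(\{\cM\le0\})$ has full measure in $\Sph^n$. Thus $\cH^n(\Sph^n)\le\int_{\{\cM\le0\}}|\det B|\le C\,\cH^n(\{\cM\le0\})$.
\end{proof}

\section{A fundamental inequality}\label{sec:fund}

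Let $T:=\diam\Om/\sqrt\lambda$ and
\[
F(s):=N\int_0^T(1-ts)_+^n\,dt\qquad(s\in\RR).
\]
For $s>0$, extending the integral to $(0,\infty)$ shows that $F(s)\le1/s$. The next result is thus a Heintze--Karcher inequality with a remainder, in which $\cM$ may change sign.

\begin{thm}\label{thm:fund}
We have
\begin{equation}\label{eq:fund}
c\,\|S-\cM I\|^2\le\int_\Ga F(\cM)H(\nu)-N|\Om|.
\end{equation}
\end{thm}

\begin{proof}
Given $y\in\Om$, let $x$ minimise $H_0(\cdot-y)$ on $\Ga$, and let $t\in(0,T]$ be the minimum. The Wulff ball $y+tW$ lies in $\Om$ and touches $\Ga$ at $x$, so $y=x-t\nu_H(x)$ by \eqref{eq:W}. If $\nu$ is differentiable at $x$, comparing the shape operators at the contact point gives $B\le(tA_\nu)^{-1}$, that is, $t\kappa_i\le1$ for all $i$. Hence, up to a null set, $\Om$ is covered by the image of
\[
Z:=\{(x,t)\in\Ga\times(0,T]:\ \nu\text{ is differentiable at }x,\ t\kappa_i(x)\le1\text{ for all }i\}
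\]
under the Lipschitz map $(x,t)\mapsto x-t\nu_H(x)$. On $Z$, the Jacobian of this map is $\langle\nu_H,\nu\rangle\det(I-tS)$. The area formula gives
\begin{equation}\label{eq:area}
|\Om|\le\int_\Ga H(\nu)\int_0^T\mathbf 1_Z\,\Pi\,dt,
\qquad\text{where}\quad\Pi:=\prod_{i=1}^n(1-t\kappa_i).
\end{equation}
The numbers $b_i:=1-t\kappa_i$ have mean $b:=1-t\cM$ and are nonnegative on $Z$. By the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:AMGM}
\mathbf 1_Z\,\Pi\le(1-t\cM)_+^n\qquad\text{for }0<t\le T.
\end{equation}

For small $t$ we keep the remainder. By \eqref{eq:S}, there is $t_0\in[c,T]$ such that all $b_i$ lie in $[\frac12,2]$ when $0<t\le t_0$. Taylor's formula then gives $\log b_i\le\log b+(b_i-b)/b-(b_i-b)^2/8$. Summing over $i$ and using \eqref{eq:S} again, we obtain
\begin{equation}\label{eq:rem}
(1-t\cM)^n-\Pi\ge\Pi\log\frac{b^n}{\Pi}\ge2^{-n-3}\sum_{i=1}^n(b_i-b)^2\ge c\,t^2|S-\cM I|^2
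\qquad\text{for }0<t\le t_0.
\end{equation}
Inserting \eqref{eq:rem} for $t\le t_0$ and \eqref{eq:AMGM} for $t>t_0$ in \eqref{eq:area} yields \eqref{eq:fund}.
\end{proof}

\section{Proof of Theorem \ref{thm:SBT}}\label{sec:SBT}

\begin{proof}[Proof of Theorem \ref{thm:SBT}]
Let $\ve:=\|\cM-\cM_0\|$ and $\sigma:=\|S-\cM_0I\|$. If $\Ga$ is not connected, then $\ve\ge c$ by Lemma~\ref{lem:conn}, while the left-hand side of \eqref{eq:main} is at most $C$ for any $z\in\Om$. So we may assume that $\Ga$ is connected.

The field $R\nu_H-x$ has tangential differential $R(S-\cM_0I)$. Applying Lemma~\ref{lem:Poinc} to its components, we find $z\in\RR^N$ such that
\begin{equation}\label{eq:phi}
\|\phi\|\le C\sigma,\qquad\text{where}\quad\phi:=R\nu_H-(x-z).
\end{equation}
By Lemma~\ref{lem:point} with $r=R$, $\theta=\nu(x)$ and $y=x-z$ (for $x\ne z$), the first three summands in \eqref{eq:main} are at most $C\|\phi\|$. It is therefore enough to prove that $\sigma\le C\ve$.

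Since $R\cM_0=1$, we have
\begin{equation}\label{eq:recip}
\frac1s=R-R^2(s-\cM_0)+\frac{R^2}{s}(s-\cM_0)^2\qquad\text{for }s>0.
\end{equation}
It follows that, almost everywhere on $\Ga$,
\[
F(\cM)\le R-R^2(\cM-\cM_0)+C(\cM-\cM_0)^2.
\]
Indeed, where $\cM\ge\cM_0/2$ we use $F(\cM)\le1/\cM$ and \eqref{eq:recip}. Elsewhere $(\cM-\cM_0)^2\ge c$, and the other terms are bounded by \eqref{eq:S}. As $RP_H(\Om)=N|\Om|$, Theorem~\ref{thm:fund} now gives
\[
c\,\|S-\cM I\|^2\le-R^2\int_\Ga(\cM-\cM_0)H(\nu)+C\ve^2.
\]
Next, $RH(\nu)=\langle\phi,\nu\rangle+\langle x-z,\nu\rangle$. So Lemma~\ref{lem:Mink} and \eqref{eq:phi} give
\[
\left|R\int_\Ga(\cM-\cM_0)H(\nu)\right|=\left|\int_\Ga(\cM-\cM_0)\langle\phi,\nu\rangle\right|\le C\ve\sigma.
\]
Since $S-\cM I$ is traceless, we conclude that
\[
\sigma^2=\|S-\cM I\|^2+n\ve^2\le C\ve\sigma+C\ve^2,
\]
and hence $\sigma\le C\ve$.
\end{proof}

\section{Proof of Theorem \ref{thm:HK}}\label{sec:HK}

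We use two classical results.
\begin{itemize}
\item[(a)] (Bogovski\u{\i}; see \cite[Lemma III.3.1]{Ga}.) If $n\ge2$ and $f\in L^2(Q)$ has zero mean in the ball $Q\subset\RR^n$, then $f=\dv X$ for some $X\in W_0^{1,2}(Q;\RR^n)$ with $\|\nabla X\|_{L^2(Q)}\le C(n)\|f\|_{L^2(Q)}$.
\item[(b)] (Wulff's inequality; see \cite[Chapter 20]{Ma}.) If $N=2$, then $P_H(\Om)^2\ge4|W||\Om|$.
\end{itemize}

\begin{lem}\label{lem:umb}
If $N\ge3$ and $\Ga$ is connected, then $\|\cM-\cM_0\|\le C\|S-\cM I\|$.
\end{lem}

\begin{proof}
Fix $j$, and identify $U_j$ with $Q$ by the map $x'\mapsto(x',g(x'))$. Let $L:\RR^n\to T_x\Ga$ be the differential of this map; its inverse is the projection onto the first $n$ coordinates. The first $n$ components of $\nu_H$ form a Lipschitz map $w:Q\to\RR^n$, and
\[
\nabla w=L^{-1}SL=\cM I+E,\qquad\text{with}\quad\tr E=0,\quad|E|\le2|S-\cM I|.
\]
For all $X\in W^{1,2}_0(Q;\RR^n)$ we have
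\[
\int_Q\dv w\,\dv X\,dx'=\int_Q\tr(\nabla w\,\nabla X)\,dx'.
\]
This follows by two integrations by parts if $X\in C_c^\infty$, and by density in general. Let $a_j$ be the mean of $\cM$ over $Q$, and take $X$ from (a) with $f=\cM-a_j$. Since $\dv w=n\cM$, we obtain
\[
(n-1)\int_Q(\cM-a_j)^2\,dx'=\int_Q\tr(E\,\nabla X)\,dx'\le C\|E\|_{L^2(Q)}\|\cM-a_j\|_{L^2(Q)}.
\]
Thus $\|\cM-a_j\|_{L^2(U_j)}\le C\|S-\cM I\|$ for every $j$, and \eqref{eq:patch} gives $\|\cM-a_1\|\le C\|S-\cM I\|$. Finally, Lemma~\ref{lem:Mink} with any $z\in\Om$ gives
\[
N|\Om|\,|\cM_0-a_1|=\left|\int_\Ga(\cM-a_1)\langle x-z,\nu\rangle\right|\le C\|\cM-a_1\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
In view of Theorem~\ref{thm:SBT}, only \eqref{eq:HK} needs proof, and we may assume that $\delta<\infty$. By Lemma~\ref{lem:conn}, $\Ga$ is connected.

If $N\ge3$, then Lemma~\ref{lem:umb}, Theorem~\ref{thm:fund} and $F(\cM)\le1/\cM$ give
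\[
\|\cM-\cM_0\|^2\le C\|S-\cM I\|^2\le C\delta.
\]

If $N=2$, then $\Ga$ is a Jordan curve. Parametrise it anticlockwise by arclength, with unit tangent $\tau$. Then $\nu_H'=\cM\tau$, so that $\det(\nu_H,\nu_H')=\cM H(\nu)$. The map $\nu$ has degree one by the theorem of turning tangents. Hence so does $\nu_H:\Ga\to\partial W$, and the signed area that it encloses is $|W|$. By (b),
\[
\int_\Ga\cM H(\nu)=2|W|\le\frac{P_H(\Om)^2}{2|\Om|}=\int_\Ga\cM_0H(\nu).
\]
We now put $s=\cM$ in \eqref{eq:recip}, multiply by $H(\nu)$ and integrate. Since $0<\cM\le C$,
\[
\delta=R^2\int_\Ga(\cM_0-\cM)H(\nu)+R^2\int_\Ga\frac{(\cM-\cM_0)^2}{\cM}H(\nu)\ge c\,\|\cM-\cM_0\|^2.\qedhere
\]
\end{proof}

\end{document}
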